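\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\f{\frac}
\def\la{\lambda}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\m{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Whitham extensions of semi-Hamiltonian systems and flat $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.6in}

{\bf Abstract:} We construct a Whitham modulation theory for an arbitrary semi-Hamiltonian system of hydrodynamic type, without assuming a Lax pair, a Hamiltonian structure or a dispersive deformation. For all measurable initial data of small oscillation we obtain a unique global solution, which continues the classical one past the gradient catastrophe and preserves all conservation laws. For analytic systems and analytic data without critical points, it has finitely many phases and solves the modulation equations on an open set of full measure. Flat $F$-manifolds, bi-flat $F$-manifolds and Frobenius manifolds have Whitham extensions of the same kind. For real spectral curves we recover the classical Whitham equations, and for the Gelfand-Dickey hierarchies we prove that our solution is the zero dispersion limit of multisoliton solutions.

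\section{Introduction}
Semi-Hamiltonian systems were singled out by Tsarev \cite{ts} as the integrable members of the class of diagonal systems
\beq\label{sys}
u^i_t=v^i(u)u^i_x,\qquad i=1,\dots,n.
\eeq
We use the following form of his definition.

\begin{definition}
System \eqref{sys} is semi-Hamiltonian if there are smooth functions $\Gamma^i_{ij}$ such that, for distinct indices,
\beq\label{SH}
\p_jv^i=\Gamma^i_{ij}(v^j-v^i),\qquad
\p_k\Gamma^i_{ij}=\Gamma^i_{ij}\Gamma^j_{jk}+\Gamma^i_{ik}\Gamma^k_{kj}-\Gamma^i_{ij}\Gamma^i_{ik}.
\eeq
\end{definition}
The other solutions of the first equation are the symmetries of \eqref{sys}. Its conservation laws $A_t=B_x$ are given by $\p_i\p_jA=\Gamma^i_{ij}\p_iA+\Gamma^j_{ji}\p_jA$ for $i\ne j$, and $\p_iB=v^i\p_iA$. The $\Gamma^i_{ij}$ also determine a natural connection and a dual one. Flatness of the first defines a semisimple flat $F$-manifold, and flatness of both a bi-flat one. Arsie and Lorenzoni \cite{AL} found the reciprocal transformations $d\tilde x=Adx+Bdt$ that preserve these structures, and described their action on the Darboux-Egorov system.

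This theory concerns smooth solutions, which in general break down in finite time. Shock waves do not respect integrability, since they violate most of the conservation laws. For the Hopf equation there is another continuation, provided by the KdV equation. The single Riemann invariant is replaced by $3,5,\dots$ invariants, which obey the Whitham equations \cite{W,FFM}. The problem of gluing these into a global solution goes back to Gurevich and Pitaevskii \cite{GP}, and it was one of the motivations for the Hamiltonian theory of systems of hydrodynamic type \cite{DN}.

For KdV the problem was solved by the variational method of Lax and Levermore \cite{LL,V}; see also \cite{Ti,D2,G}. There are analogous results for defocusing NLS \cite{JLM}, Toda \cite{DM} and Camassa-Holm \cite{GPT}. In each case the Whitham equations come from the spectral curves of the particular equation. For a general system, and in particular for a general Frobenius manifold, no such curves are given. Dubrovin's universality conjecture \cite{D3} addresses this generality, but only near the breaking point.

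Our purpose is to carry out the whole construction for every semi-Hamiltonian system. The following statement summarizes the results, whose precise forms are Theorems \ref{realization}, \ref{tower}, \ref{cauchy}, \ref{phases} and \ref{flat}.

\begin{theorem}\label{main}
Every point in the domain of a semi-Hamiltonian system has a neighbourhood $U$ with the following properties.
\begin{enumerate}
\item For each $g\in\mathbb Z_{\ge0}^n$ there is a semi-Hamiltonian system with $n+2\sum g_i$ components, called a Whitham extension. For $g=0$ it is \eqref{sys} on $U$. All symmetries and conservation laws of \eqref{sys} extend to it.
\item The extensions are reductions of a single kinetic equation, which has exactly one global solution for each measurable datum $u_0:\R\to U$. This solution depends continuously on $u_0$, satisfies all the conservation laws, and agrees with every classical or multiphase solution having the same datum.
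\item Let the system be analytic, and let each $u_0^i$ be constant, or analytic without critical points. Then, on an open set of full measure, the solution is locally a smooth solution of one of the extensions.
\item If the system comes from an analytic flat $F$-manifold, the extensions can be chosen to come from flat $F$-manifolds. The same holds for bi-flat $F$-manifolds and for Frobenius manifolds, near points with distinct canonical coordinates.
\end{enumerate}
\end{theorem}

The theorem is local in $u$, but it requires neither genuine nonlinearity nor a bound on the variation of $u_0$. The extensions are attached to the choice of an integral kernel, which in the bi-flat case is singled out by homogeneity. We do not claim that the number of phases is finite for general data.

Several of our tools are borrowed. Integral kernels produce solutions of the Darboux system by the dressing method of Zakharov and Manakov \cite{ZM}, and local two-point kernels were attached to Frobenius manifolds in \cite{DOSS}. Our kinetic equation has the form of El's equation for a soliton gas \cite{El}. Its potential theory was studied in \cite{KT}, and its reduction to the KdV Whitham equations in \cite{CERT}. Passing to $x$-primitives and solving a fixed point problem is the method of H\"ubner and Doyon \cite{HD}. Their theorem needs a bounded occupation function, whereas in Whitham states this function is infinite on the bands; we use convexity and the maximum principle instead. The finiteness of the number of bands follows the idea of \cite{DKM}, and generic regularity has a counterpart in \cite{KM}.

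In Section 2 we represent a semi-Hamiltonian system by a kernel, and in Section 3 we build the extensions. Section 4 solves the Cauchy problem and Section 5 describes the phases. Section 6 deals with $F$-manifolds and reciprocal transformations. Sections 7 and 8 treat spectral curves and the Gelfand-Dickey hierarchies.

\section{Semi-Hamiltonian systems and integral kernels}
By \eqref{SH} there are Lam\'e coefficients $H_i>0$ with $\p_j\ln H_i=\Gamma^i_{ij}$. In terms of $\beta_{ij}=\p_jH_i/H_j$, conditions \eqref{SH} say that
\beq\label{darboux}
\p_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad \p_jH_i=\beta_{ij}H_j
\eeq
for distinct indices, and that $v^iH_i$ solves the second equation too.

We measure the $u^i$ from a point $u_*$ and work in the box $[0,\delta]^n$. We use Darboux's uniqueness theorem, for the edges and faces through the origin. It says that $\beta$ is determined by the restrictions of the $\beta_{ij}$ to the $(i,j)$ faces, that $H$ is then determined by the restrictions of the $H_i$ to the $i$-th edges, and that a conserved density is determined by its restrictions to the edges.

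Let $\Lambda$ be the disjoint union of $n$ copies of $[0,\delta]$, and regard $u^i$ as a point of the $i$-th copy. The scalar product and the norm of $L^2(\Lambda)$ are denoted by $\ip{\cdot}{\cdot}$ and $\|\cdot\|$. Let $K$ be an integral operator with smooth kernel $K(\la,\mu)=(K_{ij}(\la,\mu))$, such that $n\delta\max|K|<1$. Let $P_u$ be multiplication by the characteristic function of $S_u=\bigsqcup_i[0,u^i]$. For $f\in C^\infty(\Lambda)$ put
$$f^u=(1-KP_u)^{-1}f,\qquad R_u=(1-KP_u)^{-1}K,$$
$$H_i[f]=f^u(u^i),\qquad \beta^K_{ij}=R_u(u^i,u^j).$$

\begin{lemma}\label{dressing}
The functions $\beta^K_{ij}$ and $H_i[f]$ satisfy \eqref{darboux}, and $f\mapsto H[f]$ is a bijection onto the solutions of the second equation. If $H_i[p]>0$, the system with $v^i=H_i[q]/H_i[p]$ is semi-Hamiltonian. Up to additive constants, its conservation laws are
$$A_h=\ip{h}{P_up^u},\qquad B_h=\ip{h}{P_uq^u},\qquad h\in C^\infty(\Lambda).$$
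\end{lemma}
\begin{proof}
Differentiating $f^u=f+KP_uf^u$ gives $\p_jf^u(\la)=R_u(\la,u^j)f^u(u^j)$. This formula, used also for $f=K(\cdot,\mu)$, yields \eqref{darboux}. It further gives $\p_jA_h=h^*_jH_j[p]$ and $\p_jB_h=h^*_jH_j[q]$, where
$$h^*_j=h(u^j)+\int_{S_u}h(\la)R_u(\la,u^j)d\la,\qquad \p_ih_j^*=h_i^*\beta^K_{ij}.$$
On the $j$-th edge, $f\mapsto H_j[f]$ and $h\mapsto h_j^*$ are Volterra operators of the second kind acting on the $j$-th components. They are invertible, and Darboux's theorem completes the proof.
\end{proof}

\begin{definition}
Put $|f|_*=\max|f|+2\delta\max|f'|$. A smooth triple $(K,p,q)$ is admissible if
\beq\label{adm}
|p-1|_*\le\f18,\qquad |K(\cdot,\mu)|_*\le\f1{16n\delta}\quad\mbox{for all }\mu\in\Lambda.
\eeq
\end{definition}
In particular $K$ has norm at most $1/16$ on $L^2$. If $p(0)=1$ on each copy, and $K,p$ are bounded in $C^1$ uniformly in $\delta$, then \eqref{adm} holds for small $\delta$.

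\begin{theorem}\label{realization}
On a sufficiently small box centred at any given point, a semi-Hamiltonian system is produced by an admissible triple. If the system is analytic, the triple can be taken analytic.
\end{theorem}
\begin{proof}
Multiply the $H_i$ by constants so that they equal $1$ at the corner. The derivatives of $H,v,\beta$ are bounded uniformly in $\delta$. Let $|\beta_{ij}|\le M$.

We look for $K$ with $K_{ii}=0$. On the $(i,j)$ face the condition $\beta^K_{ij}=\beta_{ij}$ reads
$$K_{ij}=\beta_{ij}-N_{ij}(K),\qquad
N_{ij}(K)(u^i,u^j)=\sum_{l\ge1}\big((K_{ij}P_uK_{ji}P_u)^lK_{ij}\big)(u^i,u^j).$$
Let $M\delta\le1/8$. On the ball $\max|K|\le2M$, the map $N$ is bounded by $2M/15$ and has Lipschitz constant at most $\sum_l(2l+1)16^{-l}<1/2$. Hence the iterates of $K\mapsto\beta-N(K)$ converge uniformly.

Differentiate the $l$-th term $k$ times. A derivative of $K$ of order $k$ appears only when all the derivatives fall on the first factor, or all on the last. The number of other terms is polynomial in $l$, and each retains at least $2l-k$ integrations. Therefore
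$$\|N(K)\|_{C^k}\le\tfrac12\|K\|_{C^k}+C_k,$$
where $C_k$ depends only on $M$ and on a bound for $\|K\|_{C^{k-1}}$. By induction the iterates are bounded in every $C^k$, uniformly in $\delta$, and so is their limit.

By Darboux's theorem $\beta^K=\beta$. Take for $p$ and $q$ the restrictions of $H_i$ and $v^iH_i$ to the edges. In the analytic case, apply the same contraction to holomorphic functions on polydiscs of radius $2\delta$.
\end{proof}

In Sections 3, 4 and 5 we fix an arbitrary admissible triple and set $c=1+8|q|_*$.

\section{Construction of the Whitham extensions}
On each copy of $[0,\delta]$ consider Abel's operator
$$Jf(\la)=\f1{\sqrt\pi}\int_0^\la\f{f(\mu)\,d\mu}{\sqrt{\la-\mu}}.$$
It maps $C^\infty$ bijectively onto $\sqrt\la\,C^\infty$. Its adjoint $J^*$ is bounded and injective from $L^{3/2}$ to $L^2$, and $G=JJ^*$ is given by
\beq\label{green}
G\psi(\la)=\f1\pi\int_0^\delta\ln\left|\f{\sqrt\la+\sqrt\mu}{\sqrt\la-\sqrt\mu}\right|\psi(\mu)d\mu,\qquad
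(G\psi)'(\la)=\f{1}{\pi\sqrt\la}\,{\rm p.v.}\!\int_0^\delta\f{\sqrt\mu\,\psi(\mu)}{\mu-\la}d\mu .
\eeq
This is the Green potential of $\mathbb C\setminus(-\infty,0]$. For $\psi\in L^{3/2}$ it extends continuously to $\mathbb C$, and vanishes on $(-\infty,0]$ and at infinity. The minimum principle off the support of $\mu$ gives the \emph{domination principle}: if $\mu,\nu\ge0$ are in $L^{3/2}$ and $G\mu\le G\nu$ a.e.\ on $\{\mu>0\}$, then $G\mu\le G\nu$ everywhere.

Let $\C=\{J^*\nu:\nu\in L^{3/2}(\Lambda),\ \nu\ge0\}$. We call a vector $(\xi,\tau)$ \emph{spacelike} if $\xi>0$ and $\xi\ge c|\tau|$. For such a vector
\beq\label{fbound}
|\xi p+\tau q-\xi|_*\le\xi/4,\qquad \|\xi p+\tau q\|\le\tfrac54\xi\sqrt{n\delta}.
\eeq

\begin{lemma}\label{cone}
If $(\xi,\tau)$ is spacelike and $\|\phi\|\le4\xi\sqrt{n\delta}$, then $\xi p+\tau q+K\phi=J^*\nu\in\C$, with $\nu$ continuous and positive on $[0,\delta)$.
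\end{lemma}
\begin{proof}
Call this function $h$. By \eqref{adm} and \eqref{fbound}, $|h-\xi|_*\le\xi/2$. Abel's inversion formula gives
$$\sqrt\pi\,\nu(\la)=\f{h(\delta)}{\sqrt{\delta-\la}}-\int_\la^\delta\f{h'(\mu)d\mu}{\sqrt{\mu-\la}}\ge\f{h(\delta)-2\delta\max|h'|}{\sqrt{\delta-\la}}>0.$$
\end{proof}

A \emph{state} of genus $g=(g_1,\dots,g_n)$ is a set $S\subset\Lambda$ whose $i$-th component is a union of bands
$$[0,r^{i,0}]\cup[r^{i,1},r^{i,2}]\cup\dots\cup[r^{i,2g_i-1},r^{i,2g_i}],\qquad 0<r^{i,0}<\dots<r^{i,2g_i}<\delta.$$
We label all the endpoints $r^{i,k}$ by one index, as $r^a$. They are coordinates on the manifold $M_g$ of states. Let $P_S$ be the orthogonal projector onto the closure $\mathcal H_S$ of $J^*L^{3/2}(S)$ in $L^2(\Lambda)$. By Abel inversion $P_{S_u}=P_u$.

\begin{lemma}\label{bands}
For smooth $f$ we have $P_Sf=J^*\rho$, where $\rho$ is supported in $S$. On each band of the $i$-th copy, $\rho=\pm\theta\,\prod_k|\la-r^{i,k}|^{-1/2}$ with $\theta$ smooth in $(\la,r)$. Locally in $r$, each derivative of $\theta$ is bounded by finitely many derivatives of $f$.
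\end{lemma}
\begin{proof}
We may take $n=1$. We must solve $G\rho=Jf$ on $S$. By \eqref{green}, the derivative of this equation prescribes the Hilbert transform of $\sqrt\la\,\rho$ on $S$ to be the smooth function $h=\sqrt\la\,(Jf)'$. Let $iw$ be the boundary value on $S$, from above, of $(\la^{-1}\prod_a(\la-r^a))^{1/2}$. The classical inversion formula \cite{Mu} gives the solutions
$$\sqrt\la\,\rho(\la)=-\f1{w(\la)}\left(\f1\pi\,{\rm p.v.}\!\int_S\f{w(\mu)h(\mu)}{\mu-\la}d\mu+T(\la)\right),$$
where $T$ is any polynomial of degree less than $g$. The principal value of $\int_Sw(\mu)(\mu-\la)^{-1}d\mu$ is a polynomial in $(\la,r)$. Subtracting $h(\la)$ from $h(\mu)$, we see that the bracket is smooth, with the stated bounds.

Now $G\rho-Jf$ is constant on each band and vanishes at $0$. This leaves $g$ linear conditions, smooth in $r$, on the $g$ coefficients of $T$. They are uniquely solvable, since $G\rho=0$ on $S$ implies $\|J^*\rho\|=0$.
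\end{proof}

For a state $S$ and a smooth function $f$ we define
\beq\label{defs}
\begin{gathered}
f^S=(1-KP_S)^{-1}f,\qquad J^*\rho_S[f]=P_Sf^S,\qquad \gamma_S[f]=J(1-P_S)f^S,\\
H_a[f]=\sqrt\pi\lim_{S\ni\la\to r^a}|\la-r^a|^{1/2}\rho_S[f](\la).
\end{gathered}
\eeq
For $g=0$ this agrees with the previous meaning of $H_i[f]$. With $L=G-JKJ^*$ we have
\beq\label{ndr}
\gamma_S[f]=Jf-L\rho_S[f],\qquad \gamma_S[f]=0\ \mbox{ on }S,\qquad \rho_S[f]=0\ \mbox{ off }S.
\eeq

The function $f^S$ is smooth in $(\la,r)$. Indeed, by Lemma \ref{bands} the compact operator $KP_S$ on $C^l(\Lambda)$ is of class $C^k$ in $r$ when $l$ is large, and $1-KP_S$ is injective. So $\rho_S[f]$ has the form described in that lemma. The potential of $(r-\la)_+^{-1/2}$ is $2\sqrt\la-2(\la-r)_+^{1/2}$. Comparing with it, or with its mirror image, we obtain
\beq\label{edge}
\gamma_S[f](\la)=\left(\f2{\sqrt\pi}H_a[f]+o(1)\right)|\la-r^a|^{1/2}\qquad\mbox{as }\la\to r^a,\ \la\notin S.
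\eeq

\begin{lemma}\label{positive}
Let $f=\xi p+\tau q$ with $(\xi,\tau)$ spacelike. For every state, $\rho_S[f]>0$ inside $S$, $\gamma_S[f]>0$ outside $S$, and $H_a[f]>0$ for all $a$.
\end{lemma}
\begin{proof}
Since $\|P_Sf^S\|\le\f{16}{15}\|f\|$, Lemma \ref{cone} gives $f^S=J^*\nu$ with $\nu>0$. The potential $\gamma=G(\nu-\rho)$ vanishes on $(-\infty,0]\cup S$ and at infinity. In the complement it is superharmonic and not harmonic, hence positive. Its upward normal derivative inside $S$ equals $\rho-\nu$, so $\rho\ge\nu$ there. Hopf's lemma in the variable $\sqrt{\pm(\la-r^a)}$, together with \eqref{edge}, gives $H_a[f]>0$.
\end{proof}

\begin{theorem}\label{tower}
For every $g$, the Whitham extension
\beq\label{whitham}
r^a_t=v^a(r)r^a_x,\qquad v^a=\f{H_a[q]}{H_a[p]},
\eeq
is a semi-Hamiltonian system on $M_g$, with $\Gamma^a_{ab}=\p_b\ln H_a[p]$ and $|v^a|<c$. It has the symmetries $H_a[f]/H_a[p]$ and the conservation laws
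$$A_h=\ip{h}{P_Sp^S},\qquad B_h=\ip{h}{P_Sq^S}.$$
Moreover, at any point of $M_g$,
\beq\label{stationary}
H_b[f]=0\quad\Longrightarrow\quad \p_b\rho_S[f]=0,\quad\p_b\gamma_S[f]=0,\quad \p_bH_a[f]=0\ \ (a\ne b).
\eeq
\end{theorem}
\begin{proof}
Differentiate $\rho_S[f]$ with respect to $r^b$, as a distribution in $\la$. The only term not in $L^{3/2}$ is a multiple of $H_b[f]\,|\la-r^b|^{-3/2}$. So if $H_b[f]=0$, the derivative $\dot\rho$ lies in $L^{3/2}(S)$. By \eqref{ndr}, $L\dot\rho=0$ inside $S$. Then $\ip{(1-K)J^*\dot\rho}{J^*\dot\rho}=0$, so $\dot\rho=0$. This proves \eqref{stationary}.

Since $H_b[p]\ne0$, linearity in $f$ gives $\p_bH_a[f]=\beta_{ab}H_b[f]$, with $\beta_{ab}$ smooth and independent of $f$. Equating mixed derivatives, for distinct $a,b,d$, we find
$$(\p_d\beta_{ab}-\beta_{ad}\beta_{db})H_b[f]=(\p_b\beta_{ad}-\beta_{ab}\beta_{bd})H_d[f].$$
The functionals $H_a$ are linearly independent. To see this, let $\rho$ be $|\la-r^a|^{-1/2}$ on $S$, cut off smoothly outside a small neighbourhood of $r^a$. By the comparison used for \eqref{edge}, $L\rho$ agrees on $S$ with an element of $\sqrt\la\,C^\infty$. Hence $\rho=\rho_S[f]$ for some $f$, and only $H_a$ is nonzero on this $f$. Thus \eqref{darboux} holds on $M_g$, and with it \eqref{SH}.

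Applying \eqref{stationary} to $q-v^bp$, with $v^b$ frozen at the given point, we get $\p_bB_h=v^b\p_bA_h$. The same holds with any $f$ in place of $q$, and equating mixed derivatives shows that $A_h$ satisfies the equation for densities. The bound on $v^a$ is Lemma \ref{positive} for $cp\pm q$.
\end{proof}

\begin{remark}
The extensions are glued to one another: when a band or a gap shrinks to a point, $A_h$ and $B_h$ tend to their values on the state of lower genus. Indeed $\|(1-P_S)J^*\nu\|^2$ is the Green energy of $\nu$ in the complement of $(-\infty,0]\cup S$. It is continuous in such a limit because points are polar, so $P_S$ converges strongly.
\end{remark}

\section{Solution of the Cauchy problem}
In this section we also count as states the sets $S_u$ with $u$ on the boundary of the box. The functions $\rho_{S_u}[f]\in L^{3/2}$ and $\gamma_{S_u}[f]\in C^0$ depend continuously on $u\in[0,\delta]^n$. Given a measurable map $u_0:\R\to[0,\delta]^n$, put
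$$\psi_0(\la,y)=\int_0^y\rho_{S_{u_0(s)}}[p](\la)\,ds,\qquad Y_0(\la,y)=\int_0^y\gamma_{S_{u_0(s)}}[p](\la)\,ds.$$
To a function $\psi(\la,x,t)$ we associate
\beq\label{XY}
\phi=J^*\psi,\qquad X=xp+tq+K\phi,\qquad Y=J(X-\phi).
\eeq
For $t=0$ and $\psi=\psi_0$ this gives functions $\phi_0$ and $X_0$, and the function $Y_0$ above. On the half plane $t\ge0$ we write $(x,t)\preceq(x',t')$ if $x'-x\ge c|t'-t|$. The differential $d$ refers to $(x,t)$.

\begin{definition}
A multiphase solution is a Lipschitz map $(x,t)\mapsto\psi\in L^1(\Lambda,\sqrt\la\,d\la)$, equal to $\psi_0$ at $t=0$, such that at almost every point
\beq\label{multi}
d\psi=\rho_S[p]\,dx+\rho_S[q]\,dt\qquad\mbox{for some state }S=S(x,t).
\eeq
A kinetic solution is a map $(x,t)\mapsto\psi\in L^{3/2}(\Lambda)$, equal to $\psi_0$ at $t=0$, such that $\psi$ and $Y$ are nondecreasing for $\preceq$ and, for almost every $\la$,
\beq\label{kinetic}
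d(\psi\,dY)=0\qquad\mbox{in the sense of distributions.}
\eeq
\end{definition}

Pairing the right side of \eqref{multi} with $Jh$ gives $A_hdx+B_hdt$. So a multiphase solution is a field of states, of variable genus, which satisfies all the conservation laws weakly. In particular, $C^1$ solutions of \eqref{sys} define multiphase solutions.

Equation \eqref{kinetic} is the weak form of $\psi_tY_x=\psi_xY_t$. For $\rho=\psi_x$ and $j=\psi_t$ it reads
$$\rho_t=j_x,\qquad j\,(Jp-L\rho)=\rho\,(Jq-Lj),$$
which is the kinetic equation of a gas with $n$ species of solitons. Every kinetic solution satisfies the conservation laws, with $A_h=\ip h{\phi_x}$ and $B_h=\ip h{\phi_t}$.

Let us check that \eqref{kinetic} makes sense. If $\Delta$ denotes the difference between two sets of functions related by $\phi=J^*\psi$ and $Y=J(X-\phi)$, then
\beq\label{energy}
\int_\Lambda\Delta\psi\,\Delta Y=\ip{\Delta\phi}{\Delta X-\Delta\phi}.
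\eeq
When the left side is nonnegative, $\|\Delta\phi\|\le\|\Delta X\|$. For two points differing by a spacelike vector $(\xi,\tau)$, this and \eqref{fbound} give
\beq\label{lip}
\|\Delta\phi\|\le\tfrac43\xi\sqrt{n\delta}.
\eeq
Also $0\le\Delta Y\le J\Delta X$. Hence, for a kinetic solution, $\phi$ and $Y$ are Lipschitz in $(x,t)$, with values in $L^2$ and $C^0$ respectively. We represent $\psi(\la,x,t)$ by the supremum of its values at the rational points preceding $(x,t)$. For almost every $\la$ it is then monotone and locally bounded.

\begin{theorem}\label{cauchy}
For every measurable $u_0:\R\to[0,\delta]^n$ there is exactly one kinetic solution for $t\ge0$. Every kinetic or multiphase solution on a strip $0\le t<T$ coincides with it. Its differential propagates with speed at most $c$. If the data converge in $L^1_{loc}$, then $\phi$ converges in $L^2$, locally uniformly in $(x,t)$.
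\end{theorem}

The proof rests on an invariant of the motion. For almost every $\la$,
$$\m_\la=\{(Y_0(\la,y),\psi_0(\la,y)):y\in\R\}$$
is a continuous plane curve along which both coordinates are nondecreasing. We will see that $(Y,\psi)$ never leaves it.

Given a smooth function $X$ on $\Lambda$, we call $\psi\in L^{3/2}$ the \emph{equilibrium} of $X$ if $(Y(\la),\psi(\la))\in\m_\la$ almost everywhere, where $Y=J(X-J^*\psi)$. By \eqref{energy} the equilibrium is unique if it exists, and $X\mapsto J^*\psi$ does not increase $L^2$ distances. Clearly $\psi_0(\cdot,y)$ is the equilibrium of $X_0(\cdot,y)$.

\begin{lemma}\label{sandwich}
Let $X^\pm$ have equilibria $\psi^-\le\psi^+$, with $Y^-\le Y^+$. If $X^+-X$ and $X-X^-$ belong to $\C$, then $X$ has an equilibrium, and $\psi^-\le\psi\le\psi^+$, $Y^-\le Y\le Y^+$.
\end{lemma}
\begin{proof}
Consider the arc of $\m_\la$ from $(Y^-,\psi^-)$ to $(Y^+,\psi^+)$. Let $\Phi_\la(s)$ be the integral of $Yd\psi$ along it, up to the height $s$. This is a convex function of $s$, with slopes between $Y^-$ and $Y^+$. The functional
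$$\tfrac12\|J^*\psi-X\|^2+\int_\Lambda\Phi_\la(\psi(\la))\,d\la$$
is convex and continuous on the weakly compact set $\{\psi^-\le\psi\le\psi^+\}$ of $L^{3/2}$. So it has a minimizer $\psi$.

For almost every $\la$, the number $\psi(\la)$ minimizes $\Phi_\la(s)-Y(\la)s$ on $[\psi^-,\psi^+]$. This means that $(Y,\psi)$ lies on the arc prolonged by two horizontal rays. In particular $Y\le Y^+$ wherever $\psi<\psi^+$. Write $X^+-X=J^*\nu$. Then $Y^+-Y=G\nu-G(\psi^+-\psi)$, and the domination principle gives $Y\le Y^+$ everywhere. In the same way $Y\ge Y^-$. Thus $(Y,\psi)$ lies on the arc itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
\emph{Existence.} Fix $(x,t)$ with $t>0$. Let $\psi^\pm,\phi^\pm,X^\pm$ be the initial functions at $y=x\pm ct$. The set $\{J^*\psi:\psi^-\le\psi\le\psi^+\}$ is closed in $L^2$. Since $J^*$ preserves positivity, its elements satisfy
$$\|\phi-\phi^\pm\|\le\|\phi^+-\phi^-\|\le4ct\sqrt{n\delta}.$$
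By Lemma \ref{cone}, the function $X=xp+tq+K\phi$ fulfils the hypothesis of Lemma \ref{sandwich}. Sending $\phi$ to $J^*$ of the equilibrium of $X$ therefore maps the set into itself, with Lipschitz constant $1/16$. The fixed point gives a function $\psi(\cdot,x,t)$ such that, in the notation \eqref{XY},
\beq\label{oncurve}
(Y(\la,x,t),\psi(\la,x,t))\in\m_\la\qquad\mbox{for almost every }\la.
\eeq
By \eqref{energy}, it is the only function with this property, and \eqref{lip} holds.

Let $(x,t)\preceq(x',t')\preceq(y,0)$. By \eqref{lip} and Lemma \ref{cone}, both $X(x',t')-X(x,t)$ and $X_0(y)-X(x',t')$ lie in $\C$. We already know that $\psi(x,t)\le\psi_0(y)$ and $Y(x,t)\le Y_0(y)$. Lemma \ref{sandwich} then shows that $\psi$ and $Y$ are nondecreasing.

Let $\Psi_\la(Y)$ be the integral of $\psi\,dY$ along $\m_\la$. It is convex, so it is differentiable off a countable set, and $dY=0$ almost everywhere on the preimage of this set. By \eqref{oncurve}, $\psi\,dY=d\Psi_\la(Y)$. This proves \eqref{kinetic}.

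\emph{Uniqueness.} It suffices to show that every kinetic solution satisfies \eqref{oncurve}. Fix $\la$ outside a null set. By \eqref{kinetic}, $\psi\,dY=dZ$ with $Z$ locally Lipschitz, and $dY\wedge dZ=0$. Hence $\chi(Y)(\psi-b)\,dY$ is closed for every smooth $\chi$ and every constant $b$.

Let $(a,b)=(Y_0(y),\psi_0(y))$, and suppose that $Y(x,t)>a$ and $\psi(x,t)<b$. Take $\chi\ge0$ of integral $1$, compactly supported in $(a,Y(x,t))$. At a time $s<t$, monotonicity shows that $\chi(Y(x',s))$ vanishes unless $y-cs<x'<x+c(t-s)$, and that $\chi(Y)Y_x\,dx'$ is a probability measure. By closedness, the mean of $\psi-b$ for this measure is the same for almost all $s$.

On the support we have $\psi\ge\psi_0(y-2cs)$. Letting $s\to0$, we see that the mean is nonnegative. For $s$ near $t$, continuity of $Y$ places the support in $x'<x-c(t-s)$. There $\psi\le\psi(x,t)<b$, so the mean is negative. This is a contradiction. The case $Y<a$, $\psi>b$ is symmetric. Thus
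$$(Y-a)(\psi-b)\ge0\qquad\mbox{for all }(a,b)\in\m_\la.$$
By monotonicity we can choose $y\in[x-ct,x+ct]$ with $a+b=Y+\psi$. Then $(Y,\psi)=(a,b)$.

\emph{Multiphase solutions.} From \eqref{multi} and \eqref{ndr} we get $dY=\gamma_S[p]dx+\gamma_S[q]dt$. By Lemma \ref{positive}, $\psi$ and $Y$ are nondecreasing. So $\psi$ lies between $\psi_0(x\pm ct)$ and belongs to $L^{3/2}$. For almost every $\la$ it is of class $W^{1,1}_{loc}$ in $(x,t)$. Since $d\psi=0$ for $\la\notin S$ and $dY=0$ for $\la\in S$, we have $d(\psi\,dY)=d\psi\wedge dY=0$. So $\psi$ is a kinetic solution.

\emph{Dependence on the data.} The construction uses only the arcs with $|y-x|\le ct$. Changing $u_0$ outside an interval translates the arcs over that interval, and adds to $\psi$ and $Y$ functions of $\la$ alone. This gives the finite speed of propagation.

For two data, write the solutions as $(Y_0,\psi_0)(\la,y)$ and $(\tilde Y_0,\tilde\psi_0)(\la,\tilde y)$, with $y,\tilde y$ depending on $\la$. Insert the point $(Y_0,\psi_0)(\la,\tilde y)$ in \eqref{energy} and use the monotonicity of $\m_\la$. We obtain
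$$\|\phi-\tilde\phi\|^2\le C\int_\Lambda\ \sup_{|y-x|\le ct}\big(|\psi_0-\tilde\psi_0|\big)\,d\la+C\sup_{\la,\ |y-x|\le ct}|Y_0-\tilde Y_0|,$$
with $C$ locally bounded in $(x,t)$. The right side tends to zero when $\tilde u_0\to u_0$ in $L^1_{loc}$.
\end{proof}

\section{Determination of the phases}
We now prove that, for analytic monotone data, the kinetic solution is made of classical solutions of the systems \eqref{whitham}.

\begin{theorem}\label{phases}
Let $(K,p,q)$ be analytic. Suppose that on an open interval $I$, possibly $\R$, each $u^i_0$ takes values in $(0,\delta)$ and is either constant, or analytic without critical points. Then the kinetic solution is a multiphase solution in the region $\{t>0,\ [x-ct,x+ct]\subset I\}$.

More precisely, this region has an open subset whose complement meets each line $t={\rm const}$ in a null set, and on which the following holds: the genus is locally constant, \eqref{multi} is satisfied, and the endpoints are smooth solutions of \eqref{whitham}.
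\end{theorem}
\begin{proof}
Take $\alpha<\alpha'<\omega'<\omega$ in $I$ and consider the points with $[x-ct,x+ct]\subset(\alpha',\omega')$. We may assume $\alpha<0<\omega$.

\emph{Step 1: reduction to an obstacle problem.} Consider a copy on which $u_0^i$ is not constant, and let $\sigma$ be the sign of its derivative. Let $[a,b]$ and $[a',b']$ be the images of $[\alpha,\omega]$ and $[\alpha',\omega']$. Let $y(\la)$ be the inverse function on $[a,b]$, extended by constants to $[0,\delta]$. The function $F(\la)=X_0(\la,y(\la))$ is continuous, and analytic on $[a,b]$.

Over $[\alpha,\omega]$ the curve $\m_\la$ consists of one horizontal and one vertical segment. We measure distances from the corner, setting
$$\begin{array}{lll}
\psi_*=\psi_0(\alpha),& D=Y_0(\omega)-Y&\mbox{if }\sigma=1,\\
\psi_*=\psi_0(\omega),& D=Y-Y_0(\alpha)&\mbox{if }\sigma=-1,
\end{array}$$
and $m=\sigma(\psi-\psi_*)$. Then
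\beq\label{obstacle}
m\ge0,\qquad D\ge0,\qquad mD=0,\qquad D=Gm-\sigma J(X-F).
\eeq
The first three relations restate \eqref{oncurve}. For the last, integrate $\p_y\phi_0=P_{u_0(y)}\p_yX_0$. This shows that $\phi_0(\omega)-\phi_0(\alpha)$ equals $X_0(\omega)-F$ if $\sigma=1$, and $F-X_0(\alpha)$ if $\sigma=-1$. Then substitute in \eqref{XY}.

Comparison with the initial functions at $\alpha'$ and $\omega'$ gives $m>0$ on $(0,a')$ and $D>0$ on $(b',\delta]$. Moreover $m$ is uniformly bounded, because it is at most a constant times $\int_\alpha^\omega(u^i_0(y)-\la)_+^{-1/2}dy$.

\emph{Step 2: finitely many bands.} In the upper half of a complex neighbourhood of $(a,b)$ define
$$w(z)=\f1{\pi\sqrt z}\int_0^\delta\f{\sqrt\mu\,m(\mu)}{\mu-z}d\mu-\sigma\big(J(X-F)\big)'(z).$$
By \eqref{green}, $w$ has the boundary value $D'+im$, attained in $L^2_{loc}$. Since $D'=0$ almost everywhere on $\{D=0\}$, the boundary value of $W=w^2$ is real. It is attained in $L^1_{loc}$, so $W$ extends holomorphically across $(a,b)$ by reflection. On that interval $m^2=\max(-W,0)$.

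As $W<0$ on $(a,a')$, it has finitely many zeros in $[a',b']$. So the support of $m$ is a finite union of bands, with all the endpoints $r^{i,k}$ in $[a',b']$.

We also note that $W$ and $D$ depend continuously on $(x,t)$, locally uniformly in the other variable. Indeed, $m$ is bounded and Lipschitz in $L^1(\sqrt\la\,d\la)$, so it is continuous in $L^2$. Hence $W$ is continuous in $L^1_{loc}$ of the neighbourhood, and the mean value property applies.

\emph{Step 3: the hodograph equations.} On a copy where $u_0^i$ is constant, \eqref{oncurve} says that $\psi=0$ above $u_0^i$ and $Y=0$ below it. There we take the fixed band $[0,u_0^i]$ and put $\psi_*=F=0$. Together with the supports found in Step 2, this defines a state $S=S(x,t)$. By \eqref{obstacle},
$$\phi=J^*\psi_*+P_S(X-F).$$
Write $F=\tilde F+\eta+\eta'$, with $\tilde F$ smooth, $\eta$ supported in $[0,a')$ and $\eta'$ supported in $(b',\delta]$. Then $P_S\eta=\eta$ and $P_S\eta'=0$. Substituting in \eqref{XY}, we find $X-\tilde F=f^S$, where
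$$f=xp+tq+f_0,\qquad f_0=K(J^*\psi_*-\eta)-\tilde F.$$
Both $f_0$ and $\psi-\rho_S[f]$ are independent of $(x,t)$. Near $[a',b']$ we have $\sigma m=\rho_S[f]$ and $\sigma D=-\gamma_S[f]$.

From now on $r^k$ denotes the endpoints on the nonconstant copies. Since $m$ is bounded,
\beq\label{hodograph}
xH_k[p]+tH_k[q]+H_k[f_0]=0\qquad\mbox{for all }k.
\eeq
By \eqref{stationary}, the Jacobian of these equations with respect to the endpoints is diagonal.

\emph{Step 4: regular points.} Call $(x,t)$ singular if one of the following occurs:
\begin{itemize}
\item $\p_kH_k[f]=0$ for some $k$;
\item $m$ vanishes at an interior point $\la$ of a band;
\item $D$ vanishes at a point $\la\notin S$.
\end{itemize}
Let $\ell$ be the functional $H_k[\cdot]$, $\rho_S[\cdot](\la)$ or $\gamma_S[\cdot](\la)$ respectively. It is smooth in $r$ and $\la$, and $\ell[p]>0$ by Lemma \ref{positive}.

At a singular point, $\ell[f]$ vanishes together with its first derivatives. For the endpoints this follows from \eqref{stationary}, and for $\la$ from $m,D\ge0$. So $x$ is a critical value of the smooth function $-\ell[tq+f_0]/\ell[p]$. For fixed $t$ there are countably many such functions. By Sard's theorem, almost every $x$ is nonsingular.

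At a nonsingular point write $\rho_S[f]=\theta(\la,r)|\la-r^k|^{-1/2}$ near $r^k$. The equation $\p_k\rho_S[f]=0$ gives $\p_k\theta=-\theta_\la/2$ at $\la=r^k$. Hence $\p_kH_k[f]=\sqrt\pi\,\theta_\la/2$, and $W=-m^2$ has a simple zero at $r^k$. Also $W<0$ inside the bands and $D>0$ outside them.

By the continuity noted in Step 2, nearby states have the same genus and nearby endpoints. The implicit function theorem, applied to \eqref{hodograph}, shows that these are smooth, with
$$r^k_x=-\f{H_k[p]}{\p_kH_k[f]},\qquad r^k_t=-\f{H_k[q]}{\p_kH_k[f]}.$$
This gives \eqref{whitham}, which the fixed endpoints satisfy trivially. Finally $d\psi=d(\rho_S[f])$, and \eqref{stationary} turns this into \eqref{multi}. The Lipschitz condition in $L^1(\sqrt\la\,d\la)$ follows from monotonicity and \eqref{lip}.
\end{proof}

\section{Whitham extensions preserving flatness}
The canonical coordinates of a point of the box are $u_*^i+u^i$. Let
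$$e=\sum_i\p_i,\qquad E=\sum_i(u_*^i+u^i)\p_i.$$
On $M_g$ we take as canonical coordinates $u_*^i+r^{i,k}$, and define $e$ and $E$ in the same way.

The natural connection is the torsionless connection with the given symbols $\Gamma^i_{ij}$, compatible with the product $\p_i\circ\p_j=\delta_{ij}\p_i$ and such that $\nabla e=0$. It is flat if and only if $e(\Gamma^i_{ij})=0$ (see \cite{AL3}). Indeed, \eqref{SH} implies that the cyclic sum of $Z_1\circ R(Z_2,Z_3)$ vanishes, where $R$ is the curvature \cite{AL}. Taking $Z_1=e$ expresses $R$ through $R(e,\cdot)={\rm Lie}_e\nabla$.

The dual connection is the natural one in logarithmic coordinates, so it is flat if and only if $E(\Gamma^i_{ij})=-\Gamma^i_{ij}$.

In the flat case $e(\ln H_i)$ depends only on $u^i$, so we can normalize $e(H_i)=0$. In the bi-flat case, $[e,E]=e$ then gives $E(H_i)=d_iH_i$ with constants $d_i$. A semisimple Frobenius manifold is the case in which the $d_i$ are equal and, for some nonzero constants $\sigma_i$, the form $\sum\sigma_iH_i^2du^i$ is closed \cite{D1}.

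Let $V$ be $e$ or $E$, and write $V=\sum_a\zeta(r^a)\p_a$, so that $\zeta=1$ or $\zeta=u_*^i+\la$. Let $d$ be the locally constant function on $\Lambda$ equal to $0$ or to $d_i$ respectively. We denote by $0_l$ the origin of the $l$-th copy. We say that $K$ is \emph{$V$-covariant} if
\beq\label{cov}
\zeta(\la)\p_\la K+\p_\mu(\zeta(\mu)K)+\sum_l\zeta(0_l)K(\la,0_l)K(0_l,\mu)=(d(\la)-d(\mu))K.
\eeq

\begin{lemma}\label{covariance}
If $K$ is $V$-covariant, then on every $M_g$
$$V(H_a[f])=d(r^a)H_a[f]+H_a[\mathcal Df],\qquad \mathcal Df=\zeta f'-df+\sum_l\zeta(0_l)K(\cdot,0_l)f(0_l).$$
Consequently $V(\beta^K_{ij})=(d(0_i)-d(0_j)-\zeta')\beta^K_{ij}$.
\end{lemma}
\begin{proof}
Let $H^0_a$ be the functional $H_a$ for $K=0$, so that $H_a[f]=H^0_a[f^S]$. Translating all the endpoints of one copy by $s>0$ replaces $\mathcal H_S$ by the direct sum of $L^2(0,s)$ and the translate of $\mathcal H_S$. It replaces $H_a^0[f]$ by $H^0_a[f(\cdot+s)]$. Multiplying the endpoints by $s$ dilates $\mathcal H_S$, and replaces $H^0_a[f]$ by $H^0_a[f(s\,\cdot)]$. Differentiating, we obtain $V(H^0_a[f])=H^0_a[\zeta f']$ and
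$$V\ip h{P_Sf}=\ip{(\zeta h)'}{P_Sf}+\ip h{P_S(\zeta f')}+\sum_l\zeta(0_l)h(0_l)f(0_l).$$
Apply $V+\zeta\p_\la-d$ to the equation $f^S(\la)=f(\la)+\ip{K(\la,\cdot)}{P_Sf^S}$, and use this equation once more to express $f^S(0_l)$. By \eqref{cov}, the function $Z=(V+\zeta\p_\la-d)f^S$ satisfies $Z=\mathcal Df+KP_SZ$. So $Z=(\mathcal Df)^S$, and applying $H^0_a$ gives the first claim. For the second, apply $V$ to $\p_jH_i[f]=\beta^K_{ij}H_j[f]$.
\end{proof}

\begin{theorem}\label{flat}
On a small box centred at any point, an analytic semisimple flat $F$-manifold is produced by an admissible triple with analytic $e$-covariant kernel. All the corresponding $M_g$ are flat $F$-manifolds.

If the manifold is bi-flat and the canonical coordinates of the point are distinct, exactly one of these kernels is also $E$-covariant. For this kernel all the $M_g$ are bi-flat. They are Frobenius manifolds if the original one is.
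\end{theorem}
\begin{proof}
\emph{The flat case.} In matrix notation put $k_+(\la)=K(\la,0)$ and $k_-(\mu)=K(0,\mu)$. Covariance under $e$ means $(\p_\la+\p_\mu)K=-k_+(\la)k_-(\mu)$, that is
\beq\label{riccati}
K(\la,\mu)=k_+(\la-\mu)-\int_0^\mu k_+(\la-\nu)k_-(\mu-\nu)d\nu.
\eeq
Let $k_+$ be holomorphic and bounded for $|z|<\e$. At $\la=0$, \eqref{riccati} is a Volterra equation that determines $k_-$. It then defines $K$ for $|\la|,|\mu|,|\la-\mu|<\e$.

We take $k_+$ with zero diagonal and require $\beta^K_{ij}=\beta_{ij}$ on the $i$-th axis:
$$k_{+,ij}(z)+\int_0^zR_i^z(z,\mu)k_{+,ij}(\mu)d\mu=\beta_{ij}(0,\dots,z,\dots,0).$$
Here $R_i^z$ is the resolvent of $K_{ii}$ on the segment $[0,z]$. On a ball of bounded holomorphic functions, the integral has size and Lipschitz constant $O(\e)$. So there is a solution for some $\e$ independent of the corner, and it is real on the real axis.

Both $\beta$ and $\beta^K$ satisfy \eqref{darboux} and are annihilated by $e$. These equations express every derivative of $\beta_{ij}$ through pure $u^i$-derivatives and derivatives of lower order. Hence $\beta^K$ and $\beta$ have the same Taylor series, and coincide.

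Lemma \ref{dressing} provides $p$ and $q$, and the triple is admissible for $\delta$ small. Since $e(H_i[p])=0$, Lemmas \ref{covariance} and \ref{dressing} give $\mathcal Dp=0$. Therefore $e(H_a[p])=0$ on every $M_g$, and $e(\Gamma^a_{ab})=0$.

\emph{The bi-flat case.} Let $K$ be $e$-covariant. Put $C={\rm diag}(u_*^i)$, $d={\rm diag}(d_i)$ and $K_0=K(0,0)$. The defect in \eqref{cov} for $E$ is
$$Z=(C+\la)K_\la+K_\mu(C+\mu)+K-[d,K]+k_+Ck_-.$$
Using covariance under $e$ we compute
\begin{align*}
Z(\la,0)&=\la k_+'+[C,k_+']+k_+-[d,k_+]+k_+[C,K_0],\\
Z(0,\mu)&=\mu k_-'-[C,k_-']+k_--[d,k_-]-[C,K_0]k_-,\\
(\p_\la+\p_\mu)Z&=-Z(\la,0)k_-(\mu)-k_+(\la)Z(0,\mu).
\end{align*}
If $Z(\la,0)=0$, the last identity gives a homogeneous Volterra equation for $Z(0,\mu)$, and then $Z=0$.

The off-diagonal entries of $K_0$ must be the values of the $\beta_{ij}$ at the corner. They determine $[C,K_0]$, so $Z(\la,0)=0$ is a linear system for $k_+$. Its off-diagonal equations are regular at $0$, with prescribed initial values. Its diagonal equations have the form
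$$(\la k_{+,ii})'=-\sum_{l\ne i}k_{+,il}[C,K_0]_{li},$$
and express $k_{+,ii}$ as an average of off-diagonal entries. Picard iteration gives a unique holomorphic solution, on a disc independent of the corner.

For the resulting kernel, $\beta$ and $\beta^K$ both satisfy \eqref{darboux}, $e(\beta_{ij})=0$ and $E(\beta_{ij})=(d_i-d_j-1)\beta_{ij}$. This system determines all first derivatives, and the two solutions agree at the corner. So $\beta^K=\beta$. As before we obtain $E(H_a[p])=d(r^a)H_a[p]$ on $M_g$, whence $E(\Gamma^a_{ab})=-\Gamma^a_{ab}$.

\emph{The Frobenius case.} Let $\sigma={\rm diag}(\sigma_i)$, so that $\sigma_i\beta_{ij}=\sigma_j\beta_{ji}$. The kernel $\sigma^{-1}K(\mu,\la)^T\sigma$ is covariant under $e$ and $E$, and has the same off-diagonal entries at the origin as $K$. So it equals $K$, and $\sigma L$ is symmetric. For $S\subset S'$, equations \eqref{ndr} then give
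$$A_{\sigma p}(S')-A_{\sigma p}(S)=\int_{S'\setminus S}\sigma\,\rho_{S'}[p]\,\gamma_S[p]\,d\la.$$
Move one endpoint, and use \eqref{edge} and $\int_0^1s^{1/2}(1-s)^{-1/2}ds=\pi/2$. We find $\p_aA_{\sigma p}=\pm\sigma(r^a)H_a[p]^2$, with the plus sign at right ends of bands. This is the required closed form on $M_g$.
\end{proof}

\begin{remark}
The reciprocal transformations of \cite{AL} are rank one perturbations of the kernel. Let $A=A^0+A_h$ and $B=B^0+B_h$, with constants $A^0\ne0$ and $B^0$, and put
$$\tilde K=K-\f{p(\la)h(\mu)}{A^0},\qquad\tilde p=\f p{A^0},\qquad\tilde q=q-\f{B^0}{A^0}p.$$
Substitution shows that $\tilde p^S=p^S/A$ and $\tilde q^S=q^S-Bp^S/A$ on every state with $A\ne0$. Thus $\tilde H_a=H_a/A$ and $\tilde v^a=Av^a-B$ in all genera. In this sense Whitham extension commutes with reciprocal transformations.
\end{remark}

\section{Examples from real spectral curves}
Let $\Sigma$ be a compact Riemann surface with an antiholomorphic involution, and let $z$ be a real meromorphic function on it. Choose $n$ simple real ramification points, with real local parameters $\kappa$ in which $z=z_i\pm\kappa^2$, and put $\la=\kappa^2$. Let $\mathcal P,\mathcal Q$ be real harmonic functions with singularities away from these points, invariant under the involution. We assume that $\p\mathcal P$ and $\p\mathcal Q$ are meromorphic, and that $\p\mathcal P$ does not vanish at the chosen points.

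Near each of these points, $\Sigma$ is a double cover of a $\la$-disc branched at $0$. Given a state $S$, replace it by the double cover branched at the endpoints of $S$. This produces a surface $\Sigma_S$. It carries harmonic functions $\mathcal P_S,\mathcal Q_S$ with the same singularities, unique up to constants. The Whitham equations, in the form of Flaschka, Forest, McLaughlin \cite{FFM} and Krichever \cite{Kr}, are
\beq\label{ffm}
r^a_t=\f{\p\mathcal Q_S}{\p\mathcal P_S}(r^a)\,r^a_x.
\eeq

\begin{proposition}\label{curves}
For small $\delta$, equations \eqref{ffm} in all genera are the Whitham extensions of one analytic admissible triple. In particular Theorems \ref{cauchy} and \ref{phases} solve their Cauchy problem.
\end{proposition}
\begin{proof}
For $\mu\in\Lambda$ let $\mathcal G_\mu$ be harmonic on $\Sigma$, except for the singularities of $\f1\pi\ln|(\kappa+\sqrt\mu)/(\kappa-\sqrt\mu)|$ in the corresponding disc. It is invariant under the involution. Define $Jp$, $Jq$ and $L(\cdot,\mu)$ as the parts odd in $\kappa$ of $\mathcal P$, $\mathcal Q$ and $\mathcal G_\mu$, evaluated at $\kappa=\sqrt\la$.

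The kernel of $G-L$ is analytic and odd in $\sqrt\la$ and $\sqrt\mu$. So it equals that of $JKJ^*$ for an analytic $K$. Choose the sign of $\kappa$ so that $p(0)>0$. Multiplying the components by positive constants, and conjugating $K$ accordingly, we achieve $p(0)=1$. This does not change the velocities, and the triple is admissible for small $\delta$.

The function $\mathcal P-\int_S\mathcal G_\mu\,\rho_S[p](\mu)d\mu$ is harmonic off the slits $\kappa^2\in S$ and the singularities of $\mathcal P$. In each disc its even part is harmonic in $\la$. Its odd part is invariant under conjugation and equals $\gamma_S[p]$ for $\kappa>0$, so it vanishes on the slits. By reflection, the function remains harmonic when the two sheets are reglued crosswise along $S$. Hence it is $\mathcal P_S$. The same holds for $\mathcal Q_S$, and \eqref{edge} identifies the velocities in \eqref{ffm} with $H_a[q]/H_a[p]$.
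\end{proof}

The KdV case is the sphere with $z=\kappa^2$, for which $K=0$.

\section{Examples from the Gelfand-Dickey hierarchies}
Let $z(k)=k^{n+1}+O(k^{n-1})$ be a real polynomial with $n$ distinct real critical points. Let $\Omega_m$ be the polynomial part of $z^{m/(n+1)}$, so that $\Omega_1=k$. We apply Section 7 to the sphere, omitting the constant rescaling, which only multiplies the components of $\psi$ and $Y$ by positive numbers.

Denote by $a(\la),b(\la)$ the values of $k$ at $\kappa=\pm\sqrt\la$. Then $\mathcal G_\mu=\f1\pi\ln|(k-b(\mu))/(k-a(\mu))|$, and the harmonic functions ${\rm Re}\,\Omega_m$ give functions $f_m$ on $\Lambda$. Explicitly,
$$2Jf_m=\Omega_m(a)-\Omega_m(b),\qquad
e^{-2\pi L(\la,\mu)}=\f{(a(\la)-a(\mu))(b(\la)-b(\mu))}{(a(\la)-b(\mu))(b(\la)-a(\mu))}.$$
The cross ratio is positive because the intervals $[b,a]$ are nested or disjoint. The kernel $K$ is symmetric. We take $p=f_1$ and $q=f_l$.

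The surface $\Sigma_{S_u}$ is a sphere, with a polynomial $z_u$ whose critical values are $z_i\pm u^i$. Expanding at $k=\infty$ the harmonic function constructed in the last proof, and using the symmetry of $K$, we find
\beq\label{normal}
{\rm res}\,z_u^{m/(n+1)}-{\rm res}\,z^{m/(n+1)}=\f2\pi\ip p{P_uf_m^u}=\f2\pi A_{f_m}(u),
\eeq
where res is the coefficient of $k^{-1}$.

The Gelfand-Dickey equations are
$$\e\,\p_{t_m}\mathcal L=[(\mathcal L^{m/(n+1)})_+,\mathcal L],\qquad \mathcal L=(\e\p_x)^{n+1}+\dots,\qquad t_1=x.$$
Their multisoliton solutions on the background $z(\e\p_x)$ are the KP solitons \cite{MJD} with $z(a)=z(b)$. With $f=\sum t_mf_m$, distinct $\la_j\in\Lambda$ and real constants $Y_j$, they are given by
\beq\label{tau}
\tau=\sum_{T}\exp\Big(\f2\e\sum_{j\in T}\big(Jf(\la_j)-Y_j\big)-\pi\sum_{j\ne j'\in T}L(\la_j,\la_{j'})\Big),
\eeq
where $T$ runs over all sets of indices. The fields
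$$w^\e_m={\rm res}\,\mathcal L^{m/(n+1)}-{\rm res}\,z^{m/(n+1)}=\e^2\p_x\p_{t_m}\ln\tau,\qquad m=1,\dots,n,$$
determine $\mathcal L$.

Let $u_0:\R\to[0,\delta]^n$ be measurable and nonzero, with compact support in $y>0$. Consider on $\Lambda\times\R$ the finite measure $\varpi=\p_y\psi_0\,d\la\,dy$. Choose points $(\la_j,y_j)$ in its support such that $\pi\e\sum_j\delta_{(\la_j,y_j)}\to\varpi$ weakly and
\beq\label{sample}
\lim_{s\to0}\ \limsup_{\e\to0}\ \e^2\sum_{j\ne j',\ |\la_j-\la_{j'}|<s}\big|\ln|\la_j-\la_{j'}|\big|=0.
\eeq
Independent samples of the normalized measure have these properties almost surely, by the strong law of large numbers for $U$-statistics. Put $Y_j=Y_0(\la_j,y_j)$ and $t_l=t$, and set the remaining times to zero.

\begin{theorem}
As $\e\to0$, for every $t\ge0$ the field $w^\e_m$ converges in the sense of distributions to $\f2\pi\p_x\ip{f_m}\phi$, where $\phi$ is given by the kinetic solution with datum $u_0$. By \eqref{normal}, at $t=0$ these limits are the fields of the polynomial $z_{u_0}$.
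\end{theorem}
\begin{proof}
We follow the method of \cite{LL}. The sum \eqref{tau} has $2^{O(1/\e)}$ positive terms, so $\f\pi2\e^2\ln\tau$ differs by $O(\e)$ from the largest exponent multiplied by $\f\pi2\e^2$.

The weak limits of the measures $\pi\e\sum_{j\in T}\delta_{(\la_j,y_j)}$ are exactly the measures $0\le\varpi'\le\varpi$. By \eqref{sample}, along such a sequence the rescaled exponents converge to
$$\int(Jf-Y_0)\,d\varpi'-\f12\int\psi\,L\psi\,d\la,$$
where $\psi\,d\la$ is the marginal of $\varpi'$. Since $Y_0$ is nondecreasing in $y$, for given $\psi$ the best choice of $\varpi'$ fills the smallest values of $y$. Therefore
$$\f\pi2\e^2\ln\tau\to\Theta(f)=\max_{0\le\psi\le\psi_0(\cdot,+\infty)}\Big(\ip f\phi-\f12\ip\phi{(1-K)\phi}-\int\Phi_\la(\psi)d\la\Big).$$
Here $\phi=J^*\psi$, and $\Phi_\la$ is the integral of $Yd\psi$ along $\m_\la$.

The functional is strictly concave. So its maximizer is unique, and $\Theta$ is differentiable with $\p_{t_m}\Theta=\ip{f_m}\phi$. For $f=xp+tq$, condition \eqref{oncurve} says that the kinetic solution is this maximizer. Finally, $\ln\tau$ is convex in the times, so its rescaled first derivatives converge locally uniformly to those of $\Theta$. It remains to differentiate with respect to $x$.
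\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} A. Arsie, P. Lorenzoni, \emph{Reciprocal $F$-manifolds}, J. Geom. Phys. 70 (2013).
\bibitem{AL3} A. Arsie, P. Lorenzoni, \emph{$F$-manifolds, multi-flat structures and Painlev\'e transcendents}, arXiv:1501.06435.
\bibitem{CERT} T. Congy, G. El, G. Roberti, A. Tovbis, \emph{Dispersive hydrodynamics of soliton condensates for the Korteweg-de Vries equation}, J. Nonlinear Sci. 33 (2023).
\bibitem{DKM} P. Deift, T. Kriecherbauer, K. McLaughlin, \emph{New results on the equilibrium measure for logarithmic potentials in the presence of an external field}, J. Approx. Theory 95 (1998).
\bibitem{DM} P. Deift, K. McLaughlin, \emph{A continuum limit of the Toda lattice}, Mem. Amer. Math. Soc. 131 (1998).
\bibitem{D1} B. Dubrovin, \emph{Geometry of 2D topological field theories}, arXiv:hep-th/9407018.
\bibitem{D2} B. Dubrovin, \emph{Functionals of the Peierls-Fr\"ohlich type and the variational principle for the Whitham equations}, Amer. Math. Soc. Transl. (2) 179 (1997).
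\bibitem{D3} B. Dubrovin, \emph{Hamiltonian PDEs and Frobenius manifolds}, Russian Math. Surveys 63 (2008).
\bibitem{DN} B. Dubrovin, S. Novikov, \emph{Hydrodynamics of weakly deformed soliton lattices}, Russian Math. Surveys 44 (1989).
\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).
\bibitem{El} G. El, \emph{The thermodynamic limit of the Whitham equations}, Phys. Lett. A 311 (2003).
\bibitem{FFM} H. Flaschka, M. Forest, D. McLaughlin, \emph{Multiphase averaging and the inverse spectral solution of the Korteweg-de Vries equation}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{G} T. Grava, \emph{From the solution of the Tsarev system to the solution of the Whitham equations}, arXiv:nlin/0007016.
\bibitem{GPT} T. Grava, V. Pierce, F.-R. Tian, \emph{Initial value problem of the Whitham equations for the Camassa-Holm equation}, arXiv:0805.2558.
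\bibitem{GP} A. Gurevich, L. Pitaevskii, \emph{Nonstationary structure of a collisionless shock wave}, Sov. Phys. JETP 38 (1974).
\bibitem{HD} F. H\"ubner, B. Doyon, \emph{Existence and uniqueness of solutions to the generalized hydrodynamics equation}, arXiv:2411.04922.
\bibitem{JLM} S. Jin, C. D. Levermore, D. McLaughlin, \emph{The semiclassical limit of the defocusing NLS hierarchy}, Comm. Pure Appl. Math. 52 (1999).
\bibitem{Kr} I. Krichever, \emph{Method of averaging for two-dimensional ``integrable'' equations}, Funct. Anal. Appl. 22 (1988).
\bibitem{KM} A. Kuijlaars, K. McLaughlin, \emph{Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields}, Comm. Pure Appl. Math. 53 (2000).
\bibitem{KT} A. Kuijlaars, A. Tovbis, \emph{On minimal energy solutions to certain classes of integral equations related to soliton gases for integrable systems}, Nonlinearity 34 (2021).
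\bibitem{LL} P. Lax, C. D. Levermore, \emph{The small dispersion limit of the Korteweg-de Vries equation I, II, III}, Comm. Pure Appl. Math. 36 (1983).
\bibitem{MJD} T. Miwa, M. Jimbo, E. Date, \emph{Solitons}, Cambridge University Press (2000).
\bibitem{Mu} N. Muskhelishvili, \emph{Singular integral equations}, Noordhoff (1953).
\bibitem{Ti} F.-R. Tian, \emph{Oscillations of the zero dispersion limit of the Korteweg-de Vries equation}, Comm. Pure Appl. Math. 46 (1993).
\bibitem{ts} S. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. 37 (1991).
\bibitem{V} S. Venakides, \emph{The zero dispersion limit of the Korteweg-de Vries equation with periodic initial data}, Trans. Amer. Math. Soc. 301 (1987).
\bibitem{W} G. Whitham, \emph{Non-linear dispersive waves}, Proc. Roy. Soc. A 283 (1965).
\end{thebibliography}

\end{document}
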